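\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Main theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\def\P{{\mathbf P}}
\def\F{{\mathbf F}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title[Sums of differential codes on surfaces]{The number of differential codes needed to span the dual of a code on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual of a functional code on a smooth projective surface is a sum of differential codes. We describe all differential codes and bound the number of summands. For $n$ points and a divisor $mH$ with $H$ ample and $m\geq 1$, this number is $O(\min(m+\log n,n/m))$. On the plane the bound is optimal for all $m$ and $n\gg m$, and its maximum $\sqrt n$ is the true order on every surface. We also treat arbitrary divisors, and codes evaluated at all rational points.
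\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a smooth projective surface over a finite field, $\Delta$ a set of $n$ rational points and $G$ a divisor. This paper studies the least number $N(\Delta,G)$ of differential codes whose sum is the dual of the functional code $C_L(\Delta,G)$. The first part gives upper bounds and the second one shows that they are optimal.

\subsection*{About duals of codes on surfaces}
On a curve, the dual of a functional code is one differential code. Couvreur \cite{C1} constructed differential codes on surfaces and proved the inclusion
$$C_\Omega(\Delta,D_a,D_b,G)\subseteq C_L(\Delta,G)^\perp$$
(\cite{C1}, theorem 9.1). He showed that it can be strict, and asked whether the dual is a sum of differential codes and whether the number of summands can be bounded.

He answered the first question in \cite{C2}, theorem 5.1: every dual codeword lies in some differential code. This yields $N(\Delta,G)\leq\dim C_L(\Delta,G)^\perp\leq n$, and we know of no better general bound in the literature. The second question is question 3 of \cite{C2}, where the values $1$ and $2$ are recorded for codes on $\P^2$ and $\P^1\times\P^1$. Grant, Massman and Srimathy \cite{GMS} extended the construction to dimension $r$ and asked whether $r$ of their codes always suffice. Barraud \cite{Ba} wrote duals of codes on Hirzebruch surfaces as sums of two functional codes, and pointed out that the minimal number remains unknown in general.

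\subsection*{About the number of summands}
Our main result is the following.

\begin{main}
Let $H$ be an ample divisor on $S$. There is a constant $c$, depending only on $S$ and $H$, with the following properties over every finite extension of the base field. Let $G$ be a divisor and set $d:=\max(G.H,0)$.
\begin{enumerate}
\item[$(i)$] For every set $\Delta$ of $n$ points, $N(\Delta,G)\leq c\,(d+\log(n+1))$.
\item[$(ii)$] If $G-mH$ is nef for an integer $m\geq1$, then $N(\Delta,G)\leq c\,n/m$.
\item[$(iii)$] If $G-mH$ is nef and $1\leq s\leq m/c$, there is a set $\Delta$ of at most $c\,sd$ points, rational over a finite extension, such that $N(\Delta,G)\geq s$.
\end{enumerate}
\end{main}

Thus no surface admits a bound independent of $\Delta$, $G$ and the field. For multiples of $H$, the optimal bound in terms of $n$ has order $\sqrt n$ on \emph{every} surface (corollary \ref{sqrt}). We complete this picture in three ways.

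\begin{itemize}
\item On $\P^2$ over $\F_q$, the largest value of $N(\Delta,G)$ for at most $n$ points is exactly $\min(q+1,\lfloor(\sqrt{8n+1}-1)/2\rfloor)$. The logarithm in $(i)$ is necessary. The question of \cite{GMS} has a negative answer for every $r\geq2$.
\item If $\Delta=S(\F_q)$ and $G.H\leq\varepsilon q$, then $N(\Delta,G)$ is bounded independently of $q$. For $G.H$ of order $q$, it can be of order $q$ on a fixed abelian surface.
\item The bound $O(\sqrt n)$ does not extend to all ample divisors. On a fixed rational surface, $N(\Delta,G)$ can be of order $n$.
\end{itemize}

\subsection*{Contents}
The first part consists of sections \ref{desc} to \ref{random}. Section \ref{desc} describes all differential codes. Sections \ref{socle} and \ref{random} prove $(ii)$ and $(i)$. The second part consists of sections \ref{lower} to \ref{totaro}. Section \ref{lower} proves $(iii)$, and the next three sections treat the three items above. Two technical lemmas are proved in the appendices.

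\section*{Notations}

The surface $S$ is smooth, projective and geometrically integral over a finite field $k_0$, with canonical divisor $K$. We work over an arbitrary finite extension $k=\F_q$ of $k_0$, and $\overline S$ is the surface over $\bar k$. The letter $c$ denotes a positive constant depending only on $S$ and $H$, whose value may change from line to line.

We fix $\Delta=\{P_1,\dots,P_n\}\subseteq S(k)$. If $Z\subseteq\Delta$ and the support of a divisor $E$ avoids $\Delta$, then $C_L(Z,E)$ is the image of the Riemann--Roch space $L(E)$ under evaluation on $Z$. By the moving lemma, every class has such a representative, and we always evaluate with one. Another choice only rescales the coordinates. The dimension of $C_L(Z,E)$ is unchanged by field extension. The coordinatewise product is denoted by $*$. In such a product, a function stands for its vector of values on $\Delta$.

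We write $E\succeq E'$ if $E-E'$ is nef. A divisor $M$ is \emph{mobile} if $\dim L(M)\geq2$ and $|M|$ has no fixed component. It is then nef, and $M.H>0$.

Replacing $H$ by a multiple only affects the constants. By Noether normalization, we may thus assume that $H$ is very ample and has sections $x_0,x_1,x_2$ over $k_0$ without common zero. They define a finite map $\pi:S\to\P^2$ of degree $H^2$. Let $A=\bigoplus A_j$ be the graded ring $k[x_0,x_1,x_2]$, so that $A_j\subseteq L(jH)$. On the plane, $H$ is the class of a line and $\pi$ is the identity.

Fujita's theorem \cite{Fu}, valid in every characteristic, says that $H^i(\overline S,\O(jH+E))=0$ for all $i>0$, all nef $E$ and all $j$ larger than a constant. Combine it with Mumford's regularity theorem (\cite{M1}, lecture 14), applied on $\P^2$ to $\pi_*\O(E)$ and $\pi_*\O(E-H)$. We obtain an integer $\kappa\geq1$ such that $\kappa H\succeq K$ and
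\begin{equation}\label{F}\tag{F}
E\succeq\kappa H\ \Longrightarrow\
\begin{cases}
H^i(\O(E-jH))=0\quad\text{for } i>0,\ 0\leq j\leq3,\\
A_1\cdot L(E)=L(E+H),\text{ and $E$ is very ample.}
\end{cases}
\end{equation}
Finally, given $G$, we set $d:=\max(G.H,0)$ and
$$V_j:=C_L(\Delta,G+jH),\qquad W_j:=V_j^\perp .$$
The code to be spanned is $W_0$.

\part{Upper bounds}

\section{Description of differential codes}\label{desc}

\subsection*{Context}
We use the residues of \cite{C1}. For a divisor $D_a$ and a point $P\in\overline S$, the map $\res^2_{D_a,P}$ is the sum of the $2$-residues at $P$ along the components of $D_a$. We need two of its properties. First,
\begin{equation}\label{RF}
\sum_{P\in\overline S}\res^2_{D_a,P}(\omega)=0
\end{equation}
for every rational $2$-form $\omega$ (\cite{C1}, theorem 6.1). Second, if $\omega$ has at most a simple pole along a smooth curve $X$, then $\res^2_{X,P}(\omega)=\res_P(\res^1_X\omega)$, where $\res^1_X$ is the Poincar\'e residue. We write $\Omega^2(E)$ for the space of $2$-forms with $(\omega)\geq E$.

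\begin{defn}[\cite{C1,C2}]
Let $D_a,D_b$ be divisors without common component, and $D:=D_a+D_b$. The pair is \emph{sub-$\Delta$-convenient} if, at every $P\in\overline S$, the map $\res^2_{D_a,P}$ on the germs of forms with $(\omega)\geq-D$ is $\O_{\overline S,P}$-linear, and is zero when $P\notin\Delta$. It is \emph{$\Delta$-convenient} if this map is moreover nonzero at every $P\in\Delta$.

A \emph{differential code} for $(\Delta,G)$ is the image $C_\Omega(\Delta,D_a,D_b,G)$ of $\Omega^2(G-D)$ under $(\res^2_{D_a,P_i})_i$, for some sub-$\Delta$-convenient pair.
\end{defn}

The next theorem removes the pair $(D_a,D_b)$ from the problem. Its case $M=0$ recovers the realization of dual codewords in \cite{C2}. The passage through a smooth curve in the proof also comes from that paper.

\begin{thm}\label{class}
The differential codes for $(\Delta,G)$ are exactly the codes
$$w*C_L(\Delta,M),\qquad M\text{ a divisor},\quad w\in C_L(\Delta,G+M)^\perp .$$
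\end{thm}

\begin{proof}
Let $(D_a,D_b)$ be sub-$\Delta$-convenient. Choose a $2$-form $\omega_0$ such that $R:=(\omega_0)+D$ avoids $\Delta$. Set $M:=R-G$ and $w_i:=\res^2_{D_a,P_i}(\omega_0)$. We have $\Omega^2(G-D)=L(M)\omega_0$, so by linearity the code is $w*C_L(\Delta,M)$. Applying (\ref{RF}) to the forms of $\Omega^2(-D)=L(R)\omega_0$ gives $w\perp C_L(\Delta,R)$.

Conversely, let $M$ and $w$ be given, and set $R:=G+M$. If $w=0$, take the pair $(0,0)$. Assume $w\neq0$. For every large $e$, Poonen's theorem provides a smooth geometrically irreducible curve $X\in|eH|$ over $k$ containing $\Delta$ (\cite{Po}, theorem 1.2; see \cite{C2}, \S4.1). For large $e$ we also have $H^1(\O(R-X))=0$ (\cite{Ha}, III.7.8). Hence $C_L(\Delta,R)$ is also the functional code of $R_{|X}$ on $X$. By duality on curves (\cite{St}, theorem 2.2.8), there is a $1$-form $\mu\neq0$ on $X$ with
$$(\mu)\geq R_{|X}-\Delta\qquad\text{and}\qquad\res_{P_i}(\mu)=w_i .$$

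Every nonzero function on $X$ lifts to a unit of $\O_{S,X}$. So there is a $2$-form $\omega_0$ with a simple pole along $X$ and $\res^1_X\omega_0=\mu$. Set
$$D_a:=X,\qquad D_b:=R-(\omega_0)-X .$$
The curve $X$ is not a component of $D_b$. The germs with $(\omega)\geq-D$ at $P$ are the $f\omega_0$ with $f\in\O(R)_P$. For $P\in X$, the form $f_{|X}\mu$ has divisor at least $-\Delta$ near $P$. Therefore $\res^2_{X,P}(f\omega_0)$ is zero if $P\notin\Delta$, and equals $w_if(P_i)$ if $P=P_i$. The pair is sub-$\Delta$-convenient and its code is $w*C_L(\Delta,M)$.
\end{proof}

In particular, $N(\Delta,G)$ depends only on $\Delta$ and the class of $G$, and $N(\Delta,G)\leq\dim W_0\leq n$. The following criterion for equality will give most of our lower bounds.

\begin{cor}\label{crit}
If $C_L(\Delta,G+M)=k^n$ for every mobile divisor $M$, then $N(\Delta,G)=\dim W_0$.
\end{cor}

\begin{proof}
Suppose that a differential code $w*C_L(\Delta,M)$ has dimension at least $2$. Let $F$ be the fixed part of $|M|$. Write $F=M-M'+(z)$, where $M'$ avoids $\Delta$. Then $M'$ is mobile, $L(M)=zL(M')$ and $zL(G+M')\subseteq L(G+M)$. So the code equals $(w*z)*C_L(\Delta,M')$, with $w*z\in C_L(\Delta,G+M')^\perp=0$. This is absurd. Hence all differential codes have dimension at most $1$.
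\end{proof}

\section{A bound from socles}\label{socle}

\subsection*{Context}
The spaces $W_j$ form a graded $A$-module, and we count its generators. For projective space this is the canonical module of the points, whose relation to dual codes is classical (see \cite{EP}).

\subsection{Hilbert functions}
The following lemma is elementary. The bound by $\alpha$ goes back to Dubreil.

\begin{lem}\label{two}
Let $Q=\bar k[x,y]/I$ be a graded algebra of finite dimension $\lambda\geq1$. Set $\delta(u):=\dim Q_u$, and let $\alpha$ be the least degree of a nonzero form in $I$.
\begin{enumerate}
\item We have $\delta(u)=u+1$ for $0\leq u<\alpha$, and $\delta$ is nonincreasing for $u\geq\alpha-1$. Moreover $\sum_{u\leq t}\delta(u)\geq\delta(t)(t+2)/2$ for all $t\geq0$.
\item For $t\geq0$, the part of the socle of $Q$ in degrees at least $t$ has dimension at most $\min(\alpha,2\lambda/(t+2))$.
\end{enumerate}
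\end{lem}

\begin{proof}
See appendix \ref{aptwo}.
\end{proof}

For $Z\subseteq\Delta$, let $\Lambda_Z(j)$ be the dimension of the restriction of $A_j$ to $Z$. This is the Hilbert function of $\pi(Z)$.

\begin{lem}\label{hilb}
Let $1\leq j\leq t$.
\begin{enumerate}
\item We have $\Lambda_Z(t)\leq(t/j)^2\Lambda_Z(j)$.
\item If $\pi(Z)$ lies on a curve of degree at most $j$, then $\Lambda_Z(t)\leq2(t/j)\Lambda_Z(j)$.
\item If $j\geq\min(n,2q)$, then $|Z|\leq H^2\,\Lambda_Z(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $Z\neq\emptyset$. Over $\bar k$, divide the coordinate ring of $\pi(Z)$ by a linear form vanishing at none of its points. We get an algebra $Q$ as in lemma \ref{two}, with $\Lambda_Z(t)=\sum_{u\leq t}\delta(u)$. Here $\alpha$ is the least degree of a curve containing $\pi(Z)$.

Since $\delta(u)/(u+1)$ is nonincreasing, so is $\Lambda_Z(u)/\binom{u+2}{2}$. This gives (1). If $\alpha\leq j$, then $\Lambda_Z(t)\leq\Lambda_Z(j)+(t-j)\delta(j)$ and $\delta(j)\leq2\Lambda_Z(j)/j$. This gives (2).

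Forms of degree $n-1$ separate $n$ points. Forms of degree $2q-1$ separate the points of $\P^2(k)$, because $x_0(x_0^{q-1}-x_1^{q-1})(x_0^{q-1}-x_2^{q-1})$ is nonzero at only one of them. So in (3) we have $\Lambda_Z(j)=|\pi(Z)|$, and a fibre of $\pi$ has at most $H^2$ points.
\end{proof}

\subsection{Proof of assertion $(ii)$}

\begin{prop}\label{socbound}
If $G\succeq mH$ with $m\geq\kappa$, then $N(\Delta,G)\leq2n/(m-\kappa+3)$. If $S=\P^2$, then for every $G$ the number $N(\Delta,G)$ is at most the least degree of a curve containing $\Delta$.
\end{prop}

\begin{proof}
We have $A_1*W_{j+1}\subseteq W_j$, and $W_j=0$ for large $j$. For each $j\geq0$, choose vectors $w\in W_j$ giving a basis of $W_j/(A_1*W_{j+1})$. By descending induction on $j$, the spaces $w*A_j$ span $W_0$. Each of them lies in $w*C_L(\Delta,jH)$, which is differential by theorem \ref{class}. Thus
\begin{equation}\label{gens}
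N(\Delta,G)\leq\sum_{j\geq0}\dim W_j/(A_1*W_{j+1}).
\end{equation}

We compute the right-hand side over $\bar k$. Choose a basis $x,y,z$ of the linear forms such that $z$ has no zero on $\Delta$. Replace $H$ by the divisor of zeros of $z$, so that $z=1$. Then $V_j\subseteq V_{j+1}$, and $\overline V:=\bigoplus_jV_j/V_{j-1}$ is a graded $\bar k[x,y]$-module of dimension $n$. The dual of $W_j/(A_1*W_{j+1})$ is
$$\{v\in V_{j+1}:\ x*v,\ y*v\in V_{j+1}\}/V_j ,$$
which is the socle of $\overline V$ in degree $j+1$. So (\ref{gens}) bounds $N(\Delta,G)$ by the dimension of the socle in positive degrees.

By (\ref{F}), the module $\overline V$ is generated in degrees at most $\kappa-m$. Filter it with cyclic quotients generated in such degrees. Taking the socle is left exact, so we may add the bounds of lemma \ref{two}(2) for these quotients, with $t=m-\kappa+1$. This gives the first claim.

If $S=\P^2$, then $\overline V$ is a shift of the algebra $Q$ in the proof of lemma \ref{hilb}, with $Z=\Delta$. Its socle has dimension at most $\alpha$.
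\end{proof}

Assertion $(ii)$ follows, since for $m<2\kappa$ we can use $N(\Delta,G)\leq n$.

\section{A bound from random codewords}\label{random}

\subsection*{Context}
The bound (\ref{gens}) counts generators of a whole module, while we only need to span its piece $W_0$. We now show that a few random vectors of $W_j$, for $j$ of the form $2^i-1$, are enough.

\subsection{Preliminary estimates}
For $v\in k^n$ and $j\geq0$, set
$$J_j(v):=\{f\in A_j:\ f*v\in V_j\},\qquad h_j(v):=\dim A_j/J_j(v).$$
These depend only on the class of $v$ modulo $V_0$. The image of $A_j*v$ in $k^n/V_j$ has dimension $h_j(v)$. Hence $h_j(v)\leq n$, and for $w$ uniformly distributed in $W_j$,
\begin{equation}\label{prob}
\Pr(v\perp w*A_j)=q^{-h_j(v)} .
\end{equation}

\begin{lem}\label{growth}
Let $j\geq1$.
\begin{enumerate}
\item We have $\dim L(G+jH)-\dim L(G)\leq c\,j(d+j)$.
\item Assume that $\pi(Z)$ lies on a curve of degree at most $j$. If $E.H\leq e$ with $e\geq0$ an integer, then $\dim C_L(Z,E)\leq c\,(1+e/j)\Lambda_Z(j)$.
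\end{enumerate}
\end{lem}

\begin{proof}
We work over $\bar k$. On a smooth curve of $|H|$, the divisor $G+iH$ has at most $d+iH^2+1$ independent sections. Summing over $1\leq i\leq j$ gives (1).

For (2), we may assume $L(E)\neq0$. Removing the fixed part of $|E|$ cannot decrease $\dim C_L(Z,E)$, so we may assume that $E$ is nef. By the Hodge index theorem, the real nef classes of degree $1$ form a bounded set. Since $H$ is interior to the nef cone, there is an integer $b$, depending only on $S$ and $H$, such that $beH\succeq E$.

Set $t:=j+\kappa+be$. By (\ref{F}), the divisor $tH-E$ has a section with no zero on $Z$. Hence $\dim C_L(Z,E)\leq\dim C_L(Z,tH)$. The $A$-module $\bigoplus_{u\geq0}L(uH)$ has a fixed finite set of homogeneous generators, so $\dim C_L(Z,tH)\leq c\,\Lambda_Z(t)$. Lemma \ref{hilb}(2) concludes.
\end{proof}

\subsection{Proof of assertion $(i)$}
Let $s$ be the least integer with $2^{s-1}>n$. For $0\leq i\leq s$, set $j_i:=2^i-1$.

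\begin{prop}\label{kraft}
There are integers $0\leq t_i\leq c\,(1+d/2^i)$ such that, with $\sigma(v):=\sum_{i=0}^st_ih_{j_i}(v)$,
$$\sum_{v\in k^n/V_0,\ v\neq0}q^{-\sigma(v)}<1 .$$
\end{prop}

\begin{proof}
We attach to each nonzero class a short \emph{record} which determines it. Fix $v\notin V_0$, and write $J^i:=J_{j_i}(v)$ and $h^i:=h_{j_i}(v)$. We have $J^0=0$. We also have $J^{s-1}\neq0$, since $\dim A_{j_{s-1}}>n$. Let $r$ be the least index with $J^r\neq0$. Then $1\leq r<s$ and
\begin{equation}\label{first}
\max(r,\dim A_{j_r})\leq4^r\leq8\dim A_{j_{r-1}}=8h^{r-1}.
\end{equation}

\medbreak
\noindent\textbf{Step 1. Outside a curve.}
For each nonzero $f\in A_{j_r}$, fix in advance a complement $B_f$ of $fL(G)$ in $L(G+j_rH)$. Choose a nonzero $f\in J^r$. After changing $v$ within its class, $f*v$ is the evaluation of some $g\in B_f$. We record $r$, $f$ and $g$. They determine $v$ outside
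$$Z_r:=\{P\in\Delta:\ f(P)=0\}.$$
By (\ref{first}) and lemma \ref{growth}(1),
$$r+\dim A_{j_r}+\dim B_f\leq c\,(1+d/2^r)\,h^{r-1}.$$

\medbreak
\noindent\textbf{Step 2. On the curve.}
For $i=r+1,\dots,s$, let $Z_i$ be the set of common zeros of $J^i$ in $Z_{i-1}$. Three random elements of $J^i$ all vanish at a given point of $\pi(Z_{i-1}\smallsetminus Z_i)$ with probability $q^{-3}$. Since $|\P^2(k)|<q^3$, there are $f_1,f_2,f_3\in J^i$ whose set of common zeros in $Z_{i-1}$ is exactly $Z_i$.

We record the restrictions to $Z_{i-1}$ of the $f_\nu$ and of the $f_\nu*v$. They determine $Z_i$, and the values of $v$ on $Z_{i-1}\smallsetminus Z_i$. They lie in $(A_{j_i})_{|Z_{i-1}}$ and in $C_L(Z_{i-1},G+j_iH)$ respectively.

The set $\pi(Z_{i-1})$ lies on the curve $f=0$, whose degree is at most $j_{i-1}$. Also $j_i\leq3j_{i-1}$. By lemmas \ref{hilb}(2) and \ref{growth}(2), the six spaces have total dimension at most
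$$c\,(1+d/2^i)\,\Lambda_{Z_{i-1}}(j_{i-1}).$$
If $i-1>r$, the last factor is at most $h^{i-1}$, because $J^{i-1}$ vanishes on $Z_{i-1}$. If $i-1=r$, it is at most $8h^{r-1}$ by (\ref{first}).

\medbreak
\noindent\textbf{Step 3. The remaining points.}
We record $v_{|Z_s}\in k^{Z_s}$. By lemma \ref{hilb}(3), we have $|Z_s|\leq H^2\Lambda_{Z_s}(j_s)\leq H^2h^s$.

\medbreak
\noindent\textbf{Step 4. Counting.}
Let $\tau(v)$ be the sum of $r$ and of the dimensions of all the spaces in which the entries of the record lie. The previous steps give
$$\tau(v)\leq c\sum_{i=0}^s(1+d/2^i)h^i .$$
As $h^0=1$, we can choose the $t_i$ as in the statement so that $\tau(v)<\sigma(v)$ for all $v\notin V_0$.

Each of these spaces is determined by the entries that precede it. So we can draw a record at random: choose an integer $r\geq1$ with probability $2^{-r}$, then choose each entry uniformly in its space (stopping if $r\geq s$ or $f=0$). The record of $v$ comes out with probability at least $q^{-\tau(v)}>q^{-\sigma(v)}$. Distinct classes have distinct records, and the inequality follows.
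\end{proof}

Now choose $t_i$ vectors $w\in W_{j_i}$ for each $i$, uniformly and independently. By (\ref{prob}), a class $v$ is orthogonal to all the spaces $w*A_{j_i}$ with probability $q^{-\sigma(v)}$. By proposition \ref{kraft}, there is a choice for which no nonzero class has this property. These spaces then span $W_0$, and so do the differential codes $w*C_L(\Delta,j_iH)$. Therefore
$$N(\Delta,G)\leq\sum_{i=0}^st_i\leq c\,(d+\log(n+1)),$$
which is assertion $(i)$.

\part{Optimality}

\section{A lower bound on every surface}\label{lower}

\subsection*{Context}
We arrange complete intersections in a staircase, so that each one gives a Cayley--Bacharach relation for the same divisor $G$. The next proposition implies assertion $(iii)$.

\begin{prop}\label{stair}
Assume that $G\succeq mH$ and $1\leq s\leq m-2\kappa$. There is a set $\Delta$ of at most $s\,H.(G-K)$ points, rational over a finite extension of $k$, such that $N(\Delta,G)\geq s$.
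\end{prop}

\begin{proof}
By (\ref{F}), the divisor $G-K-sH$ is very ample. By Bertini's theorem, we can choose distinct smooth irreducible curves on $\overline S$,
$$X_1,\dots,X_s,\ Y_1,\dots,Y_{s-1}\in|H|,\qquad Y_0\in|G-K-sH|,$$
which meet transversally, with no three through a point. Set
$$\Delta_i:=X_i\cap(Y_0\cup\dots\cup Y_{s-i}),\qquad\Delta:=\Delta_1\cup\dots\cup\Delta_s .$$
The divisor $\Delta_i$ on $X_i$ has class $(G-K-iH)_{|X_i}$, whence the bound on $|\Delta|$. Extend $k$ so that all these curves and points are rational.

\medbreak
\noindent\textbf{Step 1. We have $\dim W_0\geq s$.}
For $1\leq i\leq s$, set $D_a:=X_1+\dots+X_i$ and $D_b:=Y_0+\dots+Y_{s-i}$. These divisors meet transversally along a subset $\Delta'$ of $\Delta$. So the pair is $\Delta'$-convenient (\cite{C1}, proposition 8.6). Since $D_a+D_b\sim G-K$, there is a $2$-form with divisor $G-D_a-D_b$. Its residues give a word of $W_0$ with support exactly $\Delta'$. A point of $X_i\cap Y_{s-i}$ lies in the support of the $i$-th word and of no other. The $s$ words are thus independent.

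\medbreak
\noindent\textbf{Step 2. We have $C_L(\Delta,G+M)=k^n$ for $M$ mobile.}
Fix $i$ and set $E:=G+M-(i-1)H$. By (\ref{F}), we have $H^1(\O(E-X_i))=0$, so every section of $E_{|X_i}$ extends to $S$. By adjunction,
$$E_{|X_i}-\Delta_i\sim K_{X_i}+M_{|X_i}.$$
This divisor has no $H^1$, because $M.H>0$. Hence the sections of $E$ take arbitrary values on $\Delta_i$. Multiply them by the equations of $X_1,\dots,X_{i-1}$. We get sections of $G+M$ which vanish on $\Delta_1,\dots,\Delta_{i-1}$ and take arbitrary values on $\Delta_i$. As this holds for every $i$, evaluation on $\Delta$ is onto.

Corollary \ref{crit} now gives $N(\Delta,G)=\dim W_0\geq s$.
\end{proof}

Let $N_S(m,n)$ be the largest value of $N(\Delta,mH)$, over all finite extensions $k$ and all sets $\Delta\subseteq S(k)$ of at most $n$ points. The main theorem gives at once the following.

\begin{cor}\label{sqrt}
For $m\geq c$ and $n\geq cm$,
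$$c^{-1}\min(m,n/m)\leq N_S(m,n)\leq c\min(m+\log n,\ n/m).$$
Moreover, $\max_{m\in\mathbf Z}N_S(m,n)$ has order exactly $\sqrt n$ as $n\to\infty$.
\end{cor}

\section{The projective plane}\label{plane}

\subsection*{Context}
In this section $S=\P^2$. Every divisor is equivalent to a multiple of the line class $H$.

\subsection{The exact maximum}

\begin{thm}\label{exact}
For every $q$ and $n\geq1$, the maximum of $N(\Delta,G)$ over all $G$ and all $\Delta\subseteq\P^2(\F_q)$ with $|\Delta|\leq n$ is
$$s:=\min\left(q+1,\ \left\lfloor\frac{\sqrt{8n+1}-1}{2}\right\rfloor\right).$$
\end{thm}

\begin{proof}
Let $\alpha$ be the least degree of a curve containing $\Delta$. Evaluation is injective on $A_{\alpha-1}$, so $\binom{\alpha+1}{2}\leq n$. Also $\alpha\leq q+1$, since $x_0^qx_1-x_0x_1^q$ vanishes on $\Delta$. Proposition \ref{socbound} gives $N(\Delta,G)\leq\alpha\leq s$.

Conversely, no nonzero form of degree $s-1\leq q$ vanishes on all of $\P^2(\F_q)$. So there is a set $\Delta$ of $\binom{s+1}{2}\leq n$ rational points on which evaluation of $A_{s-1}$ is bijective. Take $G\sim(s-2)H$. Then $\dim W_0=s$, and $V_j$ is the whole space for all $j\geq1$. Corollary \ref{crit} gives $N(\Delta,G)=s$.
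\end{proof}

For instance, six points of $\P^2(\F_2)$ and $G\sim H$ require three differential codes.

\begin{rem}
The example extends to $\P^r$. Choose $\Delta\subseteq\P^r(\F_q)$ on which evaluation of the forms of degree $q$ is bijective, and take $G\sim(q-1)H$. If $j\geq1$ and $w*C_L(\Delta,jH)\subseteq C_L(\Delta,G)^\perp$, then $w$ is orthogonal to $C_L(\Delta,G)*C_L(\Delta,jH)=k^n$, so $w=0$. Hence the dual is not a sum of fewer than $\binom{q+r-1}{r-1}$ codes of the form $w*C_L(\Delta,M)$. This number exceeds $r$ when $r\geq2$.

A rectified differential code of \cite{GMS} has this form, as in the first half of theorem \ref{class}: it is the image of the sections of an invertible sheaf under residue maps which are linear at the points of $\Delta$. So $r$ such codes do not always suffice.
\end{rem}

\subsection{The logarithm is necessary}

\begin{prop}\label{log}
Let $m\geq0$ and $s\geq1$. For $q$ large enough, there is a set $\Delta$ of at most $2^{s+1}(m+s+1)$ points such that $N(\Delta,mH)\geq(s-1)/3$.
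\end{prop}

\begin{proof}
Take $s$ distinct rational lines. On the $i$-th one, choose a set $\Delta_i$ of $n_i:=2^i(m+s+1)$ points lying on none of the others. Let $\Delta$ be their union. For a code $U\subseteq k^n$, set
$$\rho(U):=\sum_{i=1}^s\frac{\dim U_{|\Delta_i}}{n_i}.$$
This function is subadditive. The words of $W_0$ supported on $\Delta_i$ form a space of dimension $n_i-m-1$. Hence $\rho(W_0)\geq s-1$.

Let $U=w*C_L(\Delta,jH)$ be a differential code, with $j\geq0$ and $w\in W_j$. We always have $\dim U_{|\Delta_i}\leq j+1$. Suppose $j\geq n_i+s$ and let $P\in\Delta_i$. The $s-1$ other lines, together with $n_i-1$ further lines, cover $\Delta\smallsetminus\{P\}$ and miss $P$. So $V_j$ contains the unit vector at $P$. Thus $w$ vanishes on $\Delta_i$.

Only the indices with $j+1\leq n_i+s\leq\frac32n_i$ can therefore contribute to $\rho(U)$. Since $n_{i+1}=2n_i$, we get $\rho(U)\leq\frac32(1+\frac12+\cdots)=3$.
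\end{proof}

\begin{cor}
For all $m\geq1$ and $n\geq cm$,
$$c^{-1}\min(m+\log n,\ n/m)\leq N_{\P^2}(m,n)\leq c\min(m+\log n,\ n/m).$$
\end{cor}

\begin{proof}
The upper bound is the main theorem. Proposition \ref{log} gives $N_{\P^2}(m,n)\geq c^{-1}\log(n/m)$. If $m\leq\sqrt n$, this has order $\log n$, and corollary \ref{sqrt} supplies the term $m$ when $m$ is large. If $m>\sqrt n$, corollary \ref{sqrt} supplies the bound $c^{-1}n/m$.
\end{proof}

\section{Codes on all the rational points}\label{all}

\subsection*{Context}
In this section $\Delta=S(\F_q)$, as in most applications.

\subsection{Divisors of small degree}

\begin{thm}\label{bounded}
There is $\varepsilon>0$, depending only on $S$ and $H$, such that $N(S(\F_q),G)\leq c$ whenever $G.H\leq\varepsilon q$.
\end{thm}

\begin{proof}
We have $N(\Delta,G)\leq n\leq cq^2$, so we may assume that $q$ is large. Then $n\geq q^2/2$ by the Lang--Weil estimate. An effective divisor $E$ has at most $H^2(q+1)(E.H)$ rational points, because $\pi(E)$ is a plane curve of degree at most $E.H$. Set $j:=\lceil\varepsilon q\rceil$, and fix $\varepsilon<1$ so small that evaluation on $\Delta$ is injective on $L(G+2jH)$. Note that $d\leq j$ and $q\leq cj$.

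We claim that, for every $h\geq0$, at most $q^{ch}$ classes $v\in k^n/V_0$ satisfy $h_j(v)=h$. This is clear if $h\geq j^2/4$, since $n\leq cj^2$. Assume $h<j^2/4$, so that $J:=J_j(v)$ is nonzero.

\medbreak
\noindent\textbf{Step 1. The vector $v$ is close to a rational function.}
For $f\in J$, let $g_f\in L(G+jH)$ evaluate to $f*v$. For $f,f'\in J$, the function $f'g_f-fg_{f'}\in L(G+2jH)$ vanishes on $\Delta$, so it is zero. Hence $\varphi:=g_f/f$ is independent of $f\neq0$.

For a form $f\in A$, the condition $f\varphi\in L(G+(\deg f)H)$ prescribes minimal orders of vanishing along finitely many plane curves. So it means that $f$ is a multiple of a certain form $f_0$, of degree $e\leq j$. Set
$$g_0:=f_0\varphi,\qquad T:=\{P\in\Delta:\ f_0(P)v_P\neq g_0(P)\}.$$
Every element of $J$ is the product of $f_0$ and a form vanishing on $T$. Therefore
$$h\geq\dim A_j-\dim A_{j-e}+\Lambda_T(j-e)\geq ej/2+\Lambda_T(j-e).$$
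In particular $e<j/2$. By lemma \ref{hilb}, $|T|\leq H^2\Lambda_T(2q)\leq c\,\Lambda_T(j-e)$. So $ej\leq2h$ and $|T|\leq ch$. If $h=0$, then $e=0$ and $T=\emptyset$, which means that $v\in V_0$.

\medbreak
\noindent\textbf{Step 2. Counting.}
Let $h\geq1$. Changing $v$ within its class, we can put $g_0$ in a fixed complement of $f_0L(G)$ in $L(G+eH)$. Then $v$ is determined by $e$, $f_0$, $g_0$, $T$, and its values on $T$ and on the zeros of $f_0$.

There are at most $2h+1$ choices for $e$. The form $f_0$ lies in a space of dimension at most $(e+1)^2\leq ch$. By lemma \ref{growth}(1), the function $g_0$ lies in a space of dimension at most $c\,e(d+e)\leq ch$. There are at most $(n+1)^{ch}$ choices for $T$, and $n+1\leq q^3$. Finally, $f_0$ has at most $H^2e(q+1)\leq ch$ zeros in $\Delta$. The claim follows.

\medbreak
Let $t$ be an integer exceeding the constant of the claim by at least $2$, and choose $t$ random vectors $w\in W_j$. By (\ref{prob}), the probability that some nonzero class is orthogonal to all the $w*A_j$ is at most $\sum_{h\geq1}q^{-2h}<1$. Hence $N(\Delta,G)\leq t$.
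\end{proof}

\subsection{The restriction on the degree is necessary}
Let $Y$ be a maximal curve of genus $2$ over $\F_q$, that is, $|Y(\F_q)|=q+1+4\sqrt q$. Let $S$ be its Jacobian, and let $\Theta\subset S$ be the image of $Y$ embedded from a rational base point. Set $\ell:=\sqrt q+1$. The Frobenius endomorphism of $S$ is multiplication by $-\sqrt q$. So $\Delta=S(\F_q)$ is the whole $\ell$-torsion subgroup, and $n=\ell^4$.

\begin{thm}\label{jac}
If $G\sim[\ell]^*\Theta$, then $N(S(\F_q),G)=q+1+4\sqrt q$.
\end{thm}

Here $G$ is numerically equivalent to $\ell^2\Theta$, so its degree has order $q$. The curve $y^2+y=x^5$ is maximal over $\F_{16}$ and over all its extensions of odd degree. Thus the theorem applies to a fixed surface with $q\to\infty$.

The proof uses standard facts on abelian varieties \cite{M2}. Its first step is close to the corank computations of \cite{Pa}, and its second step is the translation argument of \cite{PP}.

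\begin{proof}
We work over $\bar k$. Let $t_x$ be the translation by $x$, and $\Theta_x:=t_x^*\Theta$.

\medbreak
\noindent\textbf{Step 1.}
Since $\ell$ is prime to $q$, the sheaf $[\ell]_*\O$ is the direct sum of the $\ell$-torsion line bundles $\O(\Theta_y-\Theta)$, for $y\in\Delta$. By the projection formula and the theorem of the square,
$$[\ell]_*[\ell]^*\O(\Theta_x)=\bigoplus_{y\in\Delta}\O(\Theta_{x+y}).$$
Evaluation on $\Delta=[\ell]^{-1}(0)$ is evaluation of this bundle at $0$. Each summand has a single section up to scalars, which vanishes at $0$ exactly when $x+y\in\Theta$. Hence
\begin{equation}\label{theta}
\operatorname{codim}C_L(\Delta,[\ell]^*\Theta_x)=|\{y\in\Delta:\ x+y\in\Theta\}|.
\end{equation}
For $x=0$ we obtain $\dim W_0=|Y(\F_q)|$.

\medbreak
\noindent\textbf{Step 2.}
Let $M$ be an effective mobile divisor. There is an endomorphism $\psi$ of $\overline S$ such that $t_z^*M-M\sim\Theta_{\psi(z)}-\Theta$ for all $z$. It is nonzero, because $M$ is not numerically trivial. Since $[\ell]^*$ acts as multiplication by $\ell$ on $\mathrm{Pic}^0$, we have
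$$G+M\sim[\ell]^*\Theta_{-\psi(z)}+t_{\ell z}^*M .$$
For general $z$, the effective divisor $t_{\ell z}^*M$ misses $\Delta$. Moreover $y-\psi(z)\notin\Theta$ for all $y\in\Delta$, since a smooth curve of genus $2$ contains no translate of a nonzero abelian subvariety. By (\ref{theta}), evaluation of $G+M$ on $\Delta$ is onto. Corollary \ref{crit} concludes.
\end{proof}

\section{The square root bound is not uniform in the divisor}\label{totaro}

\subsection*{Context}
Corollary \ref{sqrt} suggests that $N(\Delta,G)\leq c\sqrt n$ might hold for all $G$. We disprove this with an example of Totaro (\cite{To}, \S6). He constructs a blow-up $S$ of $\P^1\times\P^1$ over $\overline\F_p$, containing a smooth irreducible curve $\Gamma$ such that $\Gamma^2=0$ and $\dim L(b\Gamma)=1$ for all $b\geq1$. We choose $k_0$ so that $S$, $\Gamma$ and all divisor classes are defined over it.

\begin{lem}\label{general}
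For every $n$, there is a set $\Delta$ of $n$ points of $\overline S$ such that $\dim C_L(\Delta,E)=\min(n,\dim L(E))$ for all divisors $E\succeq\kappa H$.
\end{lem}

\begin{proof}
See appendix \ref{apgen}.
\end{proof}

\begin{thm}
On this surface, set $G:=\kappa H+s\Gamma$ with $s\geq1$. There is a set $\Delta$ of $n\leq cs$ points, rational over a finite extension, such that $N(\Delta,G)=s$.
\end{thm}

\begin{proof}
The curve $\Gamma$ is nef, so $G\succeq\kappa H$. Let $M$ be mobile. If $M.\Gamma=0$, the Hodge index theorem shows that $M$ and $\Gamma$ are numerically proportional. On a rational surface, they then have linearly equivalent positive multiples. This contradicts $\dim L(b\Gamma)=1$. So $M.\Gamma\geq1$.

By (\ref{F}) and the Riemann--Roch theorem,
$$\dim L(G+M)-\dim L(G)=s\,M.\Gamma+\tfrac12M.(2\kappa H-K)+\tfrac12M^2\geq s .$$
Likewise, $\dim L(G)=\dim L(\kappa H)+\frac s2\,\Gamma.(2\kappa H-K)\leq cs$. Take $\Delta$ as in lemma \ref{general}, with $n:=\dim L(G)+s$. Then $\dim W_0=s$, and corollary \ref{crit} applies.
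\end{proof}

Both upper bounds of the main theorem have order $n$ in this example, and they are attained up to a constant.

\section{Conclusion}

The number of differential codes needed to span a dual code is unbounded on every surface. For multiples of an ample divisor, its largest order is $\sqrt n$. Two points remain open. We have shown that the logarithmic term is necessary only on the plane, and we have no criterion for the square root bound to be uniform.

\begin{question}
On which surfaces is $N(\Delta,G)$ unbounded for a fixed divisor $G$? On which surfaces does $N(\Delta,G)\leq c\sqrt n$ hold for all $G$?
\end{question}

\appendix

\section{Proof of lemma \ref{two}}\label{aptwo}

Change coordinates so that $y$ does not divide some form of degree $\alpha$ in $I$. Then $I+(y)$ contains all forms of degree at least $\alpha$. So multiplication by $y$ from $Q_u$ to $Q_{u+1}$ is onto for $u\geq\alpha-1$. It is injective for $u<\alpha-1$. This gives the first sentence of (1). It follows that $\delta(u)/(u+1)$ is nonincreasing, whence
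$$\sum_{u=0}^t\delta(u)\geq\frac{\delta(t)}{t+1}\sum_{u=0}^t(u+1)=\frac{\delta(t)(t+2)}{2}.$$

The socle lies in the kernel of $y$. It is therefore zero in degrees $u<\alpha-1$, and has dimension at most $\delta(u)-\delta(u+1)$ in the other degrees. Set $t':=\max(t,\alpha-1)$. The part of the socle in degrees at least $t$ has dimension at most $\delta(t')$. By (1), we have $\delta(t')\leq\alpha$ and $\delta(t')\leq2\lambda/(t'+2)$. \qed

\section{Proof of lemma \ref{general}}\label{apgen}

Infinitely many divisors are involved and the field $\bar k$ is countable, so a genericity argument is not enough. We show that only finitely many closed conditions occur.

\medbreak
\noindent\textbf{Step 1.}
Let $E\succeq\kappa H$, and let $P\in\overline S$ have ideal sheaf $\I_P$. We claim that
\begin{equation}\label{mult}
\begin{aligned}
H^0(\I_P(E))&=H^0(\I_P(H))\cdot H^0(\O(E-H)),\\
H^0(\O(E))&=H^0(\O(H))\cdot H^0(\O(E-H)).
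\end{aligned}
\end{equation}
Choose two sections of $\I_P(H)$ cutting out a finite scheme $\Sigma$, and consider the Koszul sequence
$$0\to\O(-2H)\to\O(-H)^2\to\I_\Sigma\to0 .$$
Twist it by $E$ and use (\ref{F}). This shows that the first product in (\ref{mult}) contains $H^0(\I_\Sigma(E))$. Twisting by $E-H$ instead gives $H^1(\I_\Sigma(E-H))=0$. So the sections of $E-H$ restrict onto all sections over $\Sigma$.

As $\I_P(H)$ is globally generated, the first product maps onto $H^0((\I_P/\I_\Sigma)(E))$. This proves the first equality. The second one follows, because $H^0(\I_P(E))$ is a hyperplane and the second product contains a section which is nonzero at $P$.

\medbreak
\noindent\textbf{Step 2.}
We argue by induction on $n$, starting from the empty set. Let $Z$ be a set of $n-1$ points with the required property, all rational over a finite field $k$. For $E\succeq\kappa H$, let $B(E)$ be the set of points $P\notin Z$ at which evaluation of the sections of $E$ is a linear combination of the evaluations on $Z$. This is a closed subset of $\overline S\smallsetminus Z$. It is a proper subset when $\dim L(E)\geq n$.

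Set $U:=C_L(Z,E-H)$. We have $P\in B(E)$ exactly when some $w\in\bar k^Z$ defines a nonzero functional on $H^0(\O(E))$ which vanishes on $H^0(\I_P(E))$. By (\ref{mult}), this means that $w$ is orthogonal to $H^0(\I_P(H))_{|Z}*U$ but not to $H^0(\O(H))_{|Z}*U$. Hence $B(E)$ depends only on $U$.

All divisor classes are defined over $k$, so $U$ comes from one of the finitely many subspaces of $k^Z$. There are thus only finitely many sets $B(E)$. Choose $P\notin Z$ outside all the proper ones. Then $\Delta:=Z\cup\{P\}$ has the required property. \qed

\end{document}
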